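# A short proof of the Kuersteiner–Prucha limit theorem for dynamic spatial panels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuersteiner and Prucha proved that their GMM estimator for short network panels with common shocks is asymptotically mixed normal. The difficulty is a stable central limit theorem for linear-quadratic forms whose weights depend on past disturbances. We prove it by backward induction on time: replace the last period's disturbances by Gaussians, integrate that period's moment out, and repeat. The argument needs no martingale central limit theorem and no law of large numbers. It also gives a finite-sample bound and extends to weights with unbounded row sums.

## 1. Introduction

### Previous results

The main theorem of Kuersteiner and Prucha [KP, Theorem 3] gives the limit law of a GMM estimator based on linear and quadratic moments of forward-differenced residuals. (Numbering refers to the arXiv version.) It rests on their stable central limit theorem for those moments [KP, Proposition 4].

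Theirs is the only proof I know. It writes the moments as a martingale with $nT$ increments and applies the stable martingale central limit theorem of [KP13]. To do so, it splits the conditional variance into six sums, proves a law of large numbers for each, and recombines them.

Other results on quadratic forms do not cover this setting. De Jong [dJ], Kelejian and Prucha [KeP], and Su and Zhu [SZ] assume independent units and quadratic weights that do not respond to past disturbances. Bai and Chen [BC] treat a likelihood estimator in a related short panel, again by martingales, and assume that the conditional variance converges.

### What is new

We prove the theorem of [KP] by a different and elementary argument. Their consistency theorem, central limit theorem and Wald test are proved along the way. No result of [KP] or [KP13] is used.

| In [KP] | Here |
|---|---|
| Martingale representation and the stable martingale central limit theorem | Taylor's formula and Lévy's continuity theorem |
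| Seven moment bounds (Lemma C.1), then the Lyapunov and uniform integrability conditions | One moment bound, by Minkowski's inequality |
| Six laws of large numbers (Lemma C.2) and their recombination | Independence of orthogonal Gaussian contrasts, and one Gaussian integral |
| General results on random criterion functions (Proposition 3, Lemmas C.3–C.5) | A short direct argument |

Replacing variables one at a time by Gaussians is Lindeberg's method [L]. It was applied to multilinear forms by Rotar [R] and by Mossel, O'Donnell and Oleszkiewicz [MOO], and to dependent variables by Chatterjee [C]. It does not apply directly here, because later weights may depend on a period-$t$ disturbance in an arbitrary way.

The new step is to **remove the later weights before replacing the disturbance**. Once all periods after $t$ are Gaussian, their forward differences are independent of the data and of the earlier forward differences. The later moments can therefore be integrated out. Their weights survive only through a sample variance, which by hypothesis converges to a function of the common shocks. Period $t$ can then be replaced.

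Section 3 carries this out. Section 4 deduces the theorem by the usual GMM linearization (cf. [NM]), written out in full. Section 5 gives an extension that the main proof does not need.

## 2. The theorem

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\|\cdot\|_q$ for the $L^q$ norm. There are $n\to\infty$ units and a fixed number $T$ of periods. The data and the true parameters may depend on $n$. The $\sigma$-field $\mathcal C$ of common shocks does not.

### Model and estimator

The model is
$$
y_t=W_t\delta_0+\varepsilon_t,\qquad R_t(\rho_0)\varepsilon_t=\mu f_{0t}+u_t,\qquad R_t(\rho)=I-\sum_l\rho_l\underline M_{lt},
$$
where $y_t,\varepsilon_t,\mu,u_t\in\mathbb R^n$. The matrix $W_t$ contains covariates and spatial lags of $y_t$. All network matrices may be endogenous.

The parameter is $\theta=(\delta,\rho,f_1,\dots,f_{T-1})$, with the normalization $f_T=1$. A nuisance parameter $\gamma$, ranging over an open set $\Gamma$, consists of period variances $\sigma_t^2>0$ and parameters for unit scales $\varrho_j(\gamma)>0$.

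Put $b_t=f_t/\sigma_t$ and $\phi_t=\sum_{s\ge t}b_s^2>0$. Define the $(T-1)\times T$ matrix $P$ by
$$
P_{ts}=\sqrt{\frac{\phi_{t+1}}{\phi_t}}\times
\begin{cases}0,&s<t,\\ 1,&s=t,\\ -b_tb_s/\phi_{t+1},&s>t.\end{cases}\tag{1}
$$
The numbers $P_{ts}/\sigma_s$ are the generalized Helmert weights of [KP], which extend those of Arellano and Bover [AB].

Let $\Upsilon(\gamma)=\operatorname{diag}(1/\varrho_j(\gamma))$. Given instruments $h_t^\ell\in\mathbb R^n$ and $n\times n$ matrices $A_t^\ell$, set
$$
\eta_t=\Upsilon(\gamma)\sum_{s\ge t}\frac{P_{ts}}{\sigma_s}R_s(\rho)(y_s-W_s\delta),\qquad
m_n(\theta,\gamma)=\frac1n\Big(h_t^{\ell\,\prime}\eta_t+\eta_t'A_t^\ell\eta_t\Big)_{t<T,\ \ell\le p_t}.
$$
The estimator $\hat\theta_n$ is a measurable minimizer of $m_n(\theta,\hat\gamma_n)'\,\Xi_n\,m_n(\theta,\hat\gamma_n)$ over a compact set $\Theta$. Here $\hat\gamma_n\in\Gamma$ is a preliminary estimator, and $\Xi_n$ is symmetric without loss of generality.

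### Assumptions

Let $\mathcal G_t$ be generated by $\mathcal C$, $\mu$, all strictly exogenous covariates, the weakly exogenous covariates up to time $t$, and $u_1,\dots,u_{t-1}$. Put $\mathcal F_{jt}=\mathcal G_t\vee\sigma(u_{1t},\dots,u_{j-1,t})$. Fix constants $q\in(2,3]$ and $K<\infty$.

**(A1)** The variables $f_{0t}$ and $\sigma_{0t}\ge1/K$ are $\mathcal C$-measurable, and $\varrho_{0j}=\varrho_j(\gamma_0)\in[1/K,K]$ is $\mathcal G_1$-measurable. Moreover,
$$
E[u_{jt}\mid\mathcal F_{jt}]=0,\qquad E[u_{jt}^2\mid\mathcal F_{jt}]=\sigma_{0t}^2\varrho_{0j}^2,\qquad E[|u_{jt}|^q\mid\mathcal F_{jt}]\le K.
$$

**(A2)** The weights $h_t^\ell$ and $A_t^\ell$ are $\mathcal G_t$-measurable. Each entry of $h_t^\ell$ has $L^q$ norm at most $K$. Each $A_t^\ell$ is symmetric, has zero diagonal, and has absolute row sums at most $K$.

**(A3)** Let $V_n$ be block diagonal, with blocks
$$
V_{nt}=n^{-1}\big(h_t^{\ell\,\prime}h_t^{k}+2\operatorname{tr}(A_t^\ell A_t^{k})\big)_{\ell,k}.
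$$
Then $V_n\to_pV=\operatorname{diag}(V_t)$ and $\Xi_n\to_p\Xi$. Both limits are $\mathcal C$-measurable and a.s. positive definite.

**(A4)** We have $(\theta_0,\gamma_0)\to_p(\theta_*,\gamma_*)$, where the limit is $\mathcal C$-measurable and lies in $\operatorname{int}\Theta\times\Gamma$. The functions $\varrho_j$ are differentiable.

**(A5)** Let $\Upsilon=\Upsilon(\gamma_*)$. The averages $n^{-1}h_t^{\ell\,\prime}\Upsilon a$ and $n^{-1}a'\Upsilon A_t^\ell\Upsilon\tilde a$ have finite $\mathcal C$-measurable probability limits whenever $a$ and $\tilde a$ are among the columns of the matrices $(y_s,W_s)$ and $\underline M_{ls}(y_s,W_s)$, $s\ge t$.

**(A6)** We have $\sup_\Theta|m_n(\theta,\hat\gamma_n)-\mathfrak m(\theta)|\to_p0$ for a random function $\mathfrak m$. Almost surely $\mathfrak m(\theta_*)=0$, and $\inf_{\theta\in\Theta,\,|\theta-\theta_*|>\epsilon}|\mathfrak m(\theta)|>0$ for each $\epsilon>0$.

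**(A7)** With $G(\theta)=\operatorname{plim}\partial_\theta m_n(\theta,\gamma_*)$, we have $\sup_\Theta\|\partial_\theta m_n(\theta,\hat\gamma_n)-G(\theta)\|\to_p0$. Also $\partial_\gamma m_n(\theta_n,\gamma_n)\to_p0$ whenever $(\theta_n,\gamma_n)\to_p(\theta_*,\gamma_*)$.

These are the assumptions of [KP, Section 3.1 and Appendix A], with some weakened or dropped. In (A1) we condition only on earlier units, whereas [KP] condition on all other units. We do not need their bound on $\sum_k\|(A_t^\ell)_{jk}\|_q$, or convergence of $E[V_n\mid\mathcal C]$. Taking $q\le3$ loses nothing, by Jensen's inequality.

One reading should be made explicit. The list of averages printed in [KP] omits the matrix $\underline M'\Upsilon A\Upsilon$, the mirror image of one of its entries. That term occurs in the moment function, and (A5) reads the list as including it. We use (A5) only to show that $G(\cdot)$ is continuous and $\mathcal C$-measurable, as [KP] assert before stating their theorem.

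### Statement

Let $\Sigma$ be a $\mathcal C$-measurable positive semidefinite matrix. Write $U_n\Rightarrow MN(\Sigma)$ if
$$
(U_n,Y)\to_d(\Sigma^{1/2}\xi,Y)
$$
for every $\mathcal C$-measurable random vector $Y$, where $\xi$ is standard normal and independent of $\mathcal C$. This is $\mathcal C$-stable convergence to a mixed normal law.

**Theorem 1** ([KP, Theorem 3]). *Assume (A1)–(A7) and $\hat\gamma_n-\gamma_0=O_p(n^{-1/2})$. Suppose $G=G(\theta_*)$ has full column rank a.s. Then*
$$
\sqrt n(\hat\theta_n-\theta_0)\Rightarrow MN(\Psi),\qquad \Psi=(G'\Xi G)^{-1}G'\Xi V\Xi G(G'\Xi G)^{-1}.
$$
*Moreover, $B\sqrt n(\hat\theta_n-\theta_0)\Rightarrow MN(B\Psi B')$ for every $\mathcal C$-measurable matrix $B$.*

## 3. The central limit theorem

We begin with the Gaussian integral.

**Lemma 2.** *Let $g\sim N(0,I_n)$ and $c\in\mathbb R^n$, and let $A$ be a symmetric matrix with trace zero. Put $w=|c|^2+2\operatorname{tr}A^2$. Then*
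$$
\big|Ee^{i(c'g+g'Ag)}-e^{-w/2}\big|\le8\|A\|.
$$

*Proof.* The left side is at most 2, so we may assume $\|A\|\le1/4$. After a rotation, $A=\operatorname{diag}(\lambda_j)$. The expectation is then the product over $j$ of
$$
(1-2i\lambda_j)^{-1/2}\exp\Big(-\frac{c_j^2}{2(1-2i\lambda_j)}\Big)=\exp\Big(i\lambda_j-\lambda_j^2-\frac{c_j^2}2+\epsilon_j\Big).
$$
The third derivative of $-\frac12\log(1-2i\lambda)$ has modulus at most 8, and $|(1-2i\lambda)^{-1}-1|\le2|\lambda|$. Hence $|\epsilon_j|\le\frac43|\lambda_j|^3+c_j^2|\lambda_j|$.

Since $\sum_j\lambda_j=0$, the product equals $e^{-w/2+\epsilon}$ with $|\epsilon|\le\|A\|w\le w/4$. It differs from $e^{-w/2}$ by at most $|\epsilon|e^{|\epsilon|-w/2}\le\|A\|we^{-w/4}\le2\|A\|$. ∎

In the rest of this section $n$ is fixed, $K\ge2$ and $2<q\le3$. Let $\mathcal C\subseteq\mathcal G_1\subseteq\dots\subseteq\mathcal G_T$ be any $\sigma$-fields. Let $X$ be a random $n\times T$ array whose column $X_t$ is $\mathcal G_{t+1}$-measurable for $t<T$. Put $\mathcal F_{jt}=\mathcal G_t\vee\sigma(X_{1t},\dots,X_{j-1,t})$. Assume:

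1. $E[X_{jt}\mid\mathcal F_{jt}]=0$, $E[X_{jt}^2\mid\mathcal F_{jt}]=1$ and $E[|X_{jt}|^q\mid\mathcal F_{jt}]\le K^q$.
2. $P$ is a $\mathcal C$-measurable $L\times T$ matrix with $PP'=I$ and $P_{ts}=0$ for $s<t$.
3. For $t\le L$, the vector $h_t$ and the matrix $A_t$ satisfy (A2).

For an $n\times T$ array $x$ with columns $x_s$, define
$$
x_t^+=\sum_{s\ge t}P_{ts}x_s,\qquad Q_t(x)=\frac{h_t'x_t^++x_t^{+\prime}A_tx_t^+}{\sqrt n},\qquad w_t=\frac{|h_t|^2+2\operatorname{tr}A_t^2}{n}.
$$

**Proposition 3.** *There is a constant $C=C(T,K,q)$ such that, for all $\mathcal C$-measurable $v_1,\dots,v_L\ge0$,*
$$
\Big\|E\big[e^{i\sum_tQ_t(X)}\mid\mathcal C\big]-e^{-\sum_tv_t/2}\Big\|_1\le Cn^{1-q/2}+\sum_t\big\|e^{-w_t/2}-e^{-v_t/2}\big\|_1 .
$$

*Proof.* For $L<t\le T$, set $h_t$, $A_t$, $P_{ts}$ and $v_t$ equal to zero. Write $S_t=Q_1+\dots+Q_t$.

Let $\mathcal F$ be the $\sigma$-field of the original probability space. Adjoin an $n\times T$ array $Z$ of independent standard normals, independent of $\mathcal F$. Define
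$$
H^t=(X_1,\dots,X_t,Z_{t+1},\dots,Z_T),
$$
$$
\psi_t=E\big[e^{iS_t(H^t)}\mid\mathcal C\big],\qquad \chi_t=E\big[e^{iS_t(H^{t-1})}\mid\mathcal C\big].
$$
Only the argument of $S_t$ changes here. Its coefficients remain the original random variables. We want to estimate $\psi_T$, and we know $\psi_0=1$. We pass from $\psi_t$ to $\chi_t$, and then from $\chi_t$ to $\psi_{t-1}$.

**Step 1: replace period $t$.** Turn $H^t$ into $H^{t-1}$ by replacing $X_{jt}$ with $Z_{jt}$, in the order $j=n,n-1,\dots,1$. Consider the replacement at $j$, and let $x$ be the current array with entry $(j,t)$ set to zero.

Each $A_r$ has zero diagonal, so $S_t$ is affine in that entry. Its values before and after the replacement are $U+DX_{jt}$ and $U+DZ_{jt}$, where
$$
U=S_t(x),\qquad D=n^{-1/2}\sum_{r\le t}P_{rt}\,(h_r+2A_rx_r^+)_j .
$$

We first bound $D$. For $s\ge r$, each entry of $x_s$ has conditional $L^q$ norm at most $K$ given $\mathcal G_r$. Both $A_r$ and $P$ are $\mathcal G_r$-measurable, and $|P_{rs}|\le1$. Minkowski's inequality, applied conditionally on $\mathcal G_r$, therefore gives
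$$
\|(A_rx_r^+)_j\|_q\le TK^2,\qquad\text{and so}\qquad \|D\|_q\le3T^2K^2n^{-1/2}.\tag{2}
$$

Since $S_t$ contains no weights dated after $t$, both $U$ and $D$ are measurable with respect to
$$
\mathcal H=\mathcal F_{jt}\vee\sigma\big(Z_{ks}:(k,s)\ne(j,t)\big).
$$
Given $\mathcal H$, each of $X_{jt}$ and $Z_{jt}$ has mean 0, variance 1 and $q$-th absolute moment at most $K^q$. Taylor's bound
$$
|e^{iy}-1-iy+y^2/2|\le\min(y^2,|y|^3)\le|y|^q
$$
then yields
$$
\Big|E\big[e^{i(U+DX_{jt})}-e^{i(U+DZ_{jt})}\mid\mathcal H\big]\Big|\le2K^q|D|^q.
$$
Condition on $\mathcal C\subseteq\mathcal H$, sum over $j$, and use (2):
$$
\|\psi_t-\chi_t\|_1\le2(3T^2K^3)^q\,n^{1-q/2}.\tag{3}
$$

**Step 2: integrate out $Q_t$.** If $t>L$, then $\chi_t=\psi_{t-1}$ and (4) below is trivial. Let $t\le L$ and condition on $\mathcal F$. The vectors
$$
(H^{t-1})_r^+=\sum_{s<t}P_{rs}X_s+\sum_{s\ge t}P_{rs}Z_s,\qquad r=1,\dots,t,
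$$
are then jointly Gaussian. The last of them is $Z_t^+\sim N(0,I_n)$. For $r<t$, its covariance with the $r$-th is
$$
\sum_{s\ge t}P_{rs}P_{ts}\,I_n=(PP')_{rt}\,I_n=0.
$$
So the last vector is conditionally independent of the others, and
$$
E\big[e^{iS_t(H^{t-1})}\mid\mathcal F\big]=E\big[e^{iQ_t(Z)}\mid\mathcal F\big]\;E\big[e^{iS_{t-1}(H^{t-1})}\mid\mathcal F\big].
$$

The norm of a symmetric matrix is at most its largest absolute row sum. By Lemma 2, the first factor is thus within $8K/\sqrt n$ of $e^{-w_t/2}$. The second factor has modulus at most 1. Replace the first factor by the $\mathcal C$-measurable variable $e^{-v_t/2}$, and condition on $\mathcal C$:
$$
\|\chi_t-e^{-v_t/2}\psi_{t-1}\|_1\le\frac{8K}{\sqrt n}+\|e^{-w_t/2}-e^{-v_t/2}\|_1.\tag{4}
$$

**Conclusion.** Since $0<e^{-v_t/2}\le1$, telescoping gives
$$
\big\|\psi_T-e^{-\sum_tv_t/2}\big\|_1\le\sum_{t=1}^T\|\psi_t-e^{-v_t/2}\psi_{t-1}\|_1.
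$$
Now apply (3) and (4), and note that $n^{-1/2}\le n^{1-q/2}$. ∎

## 4. Proof of Theorem 1

We use Slutsky's lemma in the following form. If $B$ is $\mathcal C$-measurable, then
$$
U_n\Rightarrow MN(\Sigma)\ \text{ and }\ B_n\to_pB\qquad\text{imply}\qquad B_nU_n+o_p(1)\Rightarrow MN(B\Sigma B').\tag{5}
$$
To see this, include $B$ in the vector $Y$ and apply the continuous mapping theorem. Given $\mathcal C$, the limit $B\Sigma^{1/2}\xi$ is $N(0,B\Sigma B')$.

### 4.1 The moments at the true parameter

Consider the matrix (1). Row $t$ is orthogonal to $b=(b_1,\dots,b_T)'$, because $b_t-b_t\sum_{s>t}b_s^2/\phi_{t+1}=0$. Its squared length is $(\phi_{t+1}/\phi_t)(1+b_t^2/\phi_{t+1})=1$. It vanishes on coordinates $s<t$, and every earlier row is a multiple of $b$ on coordinates $s\ge t$. Hence
$$
Pb=0,\qquad PP'=I.
$$

Put $X_{jt}=u_{jt}/(\sigma_{0t}\varrho_{0j})$. At the true parameters,
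$$
\eta_t=\Upsilon(\gamma_0)\sum_sP_{ts}\,(\mu b_s+u_s/\sigma_{0s})=X_t^+.
$$
Fix a nonrandom vector $a=(a_{t\ell})$ with blocks $a_t$. Set $h_t=\sum_\ell a_{t\ell}h_t^\ell$ and $A_t=\sum_\ell a_{t\ell}A_t^\ell$. By (A1) and (A2), conditions 1–3 of Section 3 hold with $L=T-1$ and a constant independent of $n$. Also
$$
\sum_tQ_t(X)=\sqrt n\,a'm_n(\theta_0,\gamma_0),\qquad w_t=a_t'V_{nt}a_t\to_p v_t:=a_t'V_ta_t .
$$
Proposition 3 and bounded convergence give
$$
E\big[e^{i\sqrt n\,a'm_n(\theta_0,\gamma_0)}\mid\mathcal C\big]\to e^{-a'Va/2}\quad\text{in }L^1.
$$
Multiply by $e^{ic'Y}$, with $c$ nonrandom and $Y$ $\mathcal C$-measurable, and take expectations. Lévy's continuity theorem yields
$$
\sqrt n\,m_n(\theta_0,\gamma_0)\Rightarrow MN(V).\tag{6}
$$

### 4.2 Consistency

With probability tending to one, $\frac12\Xi\le\Xi_n\le2\Xi$. Let $\kappa$ be the condition number of $\Xi$. On that event, the minimizing property of $\hat\theta_n$ gives
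$$
|m_n(\hat\theta_n,\hat\gamma_n)|^2\le4\kappa\,|m_n(\theta_*,\hat\gamma_n)|^2.
$$
By (A6) the right side is $o_p(1)$, and therefore $\mathfrak m(\hat\theta_n)\to_p0$. The event $|\hat\theta_n-\theta_*|>\epsilon$ forces $|\mathfrak m(\hat\theta_n)|$ to be at least the infimum in (A6). That infimum is a.s. positive and does not depend on $n$. Hence $\hat\theta_n\to_p\theta_*$.

### 4.3 The nuisance parameter

With probability tending to one, the segment from $\gamma_0$ to $\hat\gamma_n$ lies in $\Gamma$. The mean value inequality gives a point $\gamma_n$ on this segment with
$$
|m_n(\theta_0,\hat\gamma_n)-m_n(\theta_0,\gamma_0)|\le\|\partial_\gamma m_n(\theta_0,\gamma_n)\|\,|\hat\gamma_n-\gamma_0|=o_p(n^{-1/2}),\tag{7}
$$
where the last step uses (A7). To choose $\gamma_n$ measurably, bisect the segment repeatedly and keep the half with the larger increment, taking the first half in case of a tie.

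### 4.4 Linearization

Expanding $\eta_t$ shows that each entry of $m_n(\theta,\gamma_*)$ is a finite linear combination of the averages in (A5). The coefficients are smooth functions of $(\theta,\sigma_*)$ that do not depend on $n$. So $G(\theta)$ is obtained by differentiating these coefficients and replacing the averages by their limits. In particular, $G(\cdot)$ is continuous and $G=G(\theta_*)$ is $\mathcal C$-measurable.

With probability tending to one, $\hat\theta_n$ and $\theta_0$ lie in an open ball around $\theta_*$ contained in $\Theta$. On that event put
$$
J_n=\partial_\theta m_n(\hat\theta_n,\hat\gamma_n),\qquad \bar J_n=\int_0^1\partial_\theta m_n\big(\theta_0+s(\hat\theta_n-\theta_0),\hat\gamma_n\big)\,ds.
$$
Both converge in probability to $G$, by (A7), consistency and the continuity of $G(\cdot)$. The first-order condition reads
$$
J_n'\Xi_n\big[m_n(\theta_0,\hat\gamma_n)+\bar J_n(\hat\theta_n-\theta_0)\big]=0.
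$$
Since $G'\Xi G$ is a.s. invertible, with probability tending to one
$$
\sqrt n(\hat\theta_n-\theta_0)=-(J_n'\Xi_n\bar J_n)^{-1}J_n'\Xi_n\;\sqrt n\,m_n(\theta_0,\hat\gamma_n).
$$
The matrix on the right converges in probability to $-(G'\Xi G)^{-1}G'\Xi$, which is $\mathcal C$-measurable. Now (5), (6) and (7) give the first claim of Theorem 1. Another application of (5) gives the second. ∎

### 4.5 The companion results of [KP]

*Consistency (their Theorem 2).* Section 4.2 does not require $\hat\gamma_n$ to be consistent. It therefore also covers first-stage estimators.

*Misspecified unit scales (their Proposition 4).* Suppose the moments use $\mathcal G_1$-measurable scales $\varrho_j\in[1/K,K]$ in place of $\varrho_{0j}$. Put $\Delta=\operatorname{diag}(\varrho_{0j}/\varrho_j)$. Then $\eta_t=\Delta X_t^+$, so Section 4.1 applies with the weights $\Delta h_t^\ell$ and $\Delta A_t^\ell\Delta$. The limit of $V_n$ for these weights is the matrix $V_\varrho$ assumed in [KP].

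*Wald tests (their Theorem 4).* Take $\Xi_n=V_n^{-1}$. Then $\hat\Psi_n=(J_n'V_n^{-1}J_n)^{-1}\to_p\Psi$. For $B$ of full row rank, (5) gives
$$
(B\hat\Psi_nB')^{-1/2}B\sqrt n(\hat\theta_n-\theta_0)\to_dN(0,I).
$$
The squared norm of the left side is therefore asymptotically chi-square.

## 5. Unbounded row sums

The same proof works under conditions of the type used by de Jong [dJ] for nonrandom weights.

**Theorem 4.** *Theorem 1 remains true if the bound on absolute row sums in (A2) is replaced by the weaker conditions*
$$
\max_j\sum_k(A_t^\ell)_{jk}^2\le K^2,\qquad \|A_t^\ell\|=o_p(\sqrt n).
$$

*Proof.* Both conditions pass to fixed linear combinations, with a larger $K$. The row sums were used only in (2) and (4).

In (4), replace $8K/\sqrt n$ by $E\min(2,8\|A_t\|/\sqrt n)$, which tends to zero.

For (2) we use Burkholder's inequality [B]: for $1<q<\infty$, martingale differences $d_k$ satisfy $\|\sum_kd_k\|_q\le c_q\|(\sum_kd_k^2)^{1/2}\|_q$. Fix $s\ge r$. The variables $d_k=(A_r)_{jk}x_{ks}$ are martingale differences for the filtration $\mathcal G_s\vee\sigma(X_{ls},Z_{ls}:l\le k)$. Minkowski's inequality in $L^{q/2}$, applied conditionally on $\mathcal G_r$, gives $\|\sum_kd_k^2\|_{q/2}\le K^4$. Summing over $s$ gives $\|(A_rx_r^+)_j\|_q\le c_qTK^2$. So (2) holds with a different constant. ∎

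For example, let $A$ be $d^{-1/2}$ times the adjacency matrix of a predetermined $d$-regular graph, with $d=o(n)$. It meets both conditions, and $n^{-1}\operatorname{tr}A^2=1$. Any multiple of this matrix with row sums at most $K$ has $n^{-1}\operatorname{tr}A^2\le K^2/d$. Under the original assumptions it would thus contribute nothing to the limiting variance when $d\to\infty$.
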